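\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Minimal models and the completeness of the\\ SLE partition function martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer and Bernard showed that, for generic $\kappa$, the polynomial martingales of chordal SLE$_\kappa$ form an irreducible Virasoro module. We decide for every $\kappa>0$ whether this module generates all martingales, polynomial or not. It is dense among the martingales that are functions of the Loewner map if and only if $\kappa$ is not a minimal model value, that is, not of the form $4p/q$ with $p\ge3$ and $q\ge2$ coprime. At minimal values we prove a regularity theorem: the $L^1$ norm of an element of the module, at the exit time of the unit half disc, bounds it on all complex univalent maps of any smaller radius. This identifies the closure of the module with a space of convergent power series. As an application, for $\kappa\le4$ the partition function martingales of distant hulls span all martingales up to the exit time exactly when $\kappa$ is not minimal.
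\end{abstract}

\section{Introduction}

Conformal field theory (CFT) arranges the observables of a critical planar system in representations of the Virasoro algebra \cite{bpz}. Stochastic Loewner evolutions (SLE) describe the interfaces of the same systems \cite{schramm}, and there the observables appear as martingales. Bauer and Bernard connected the two descriptions \cite{bb3,bb}. They attached an operator $G_{k_t}$ to the Loewner map $k_t$ and showed that $G_{k_t}\ket\omega$ is a martingale for a suitable highest weight state $\ket\omega$. For generic $\kappa$, its components in the irreducible module are exactly the martingales that are polynomial in the coefficients of $k_t$. They also recognized the restriction martingale of Lawler, Schramm and Werner \cite{lsw} as a partition function $\bra\omega G_{f_A}^{-1}G_{k_t}\ket\omega$, where $A$ is a fixed hull.

\vspace{.3cm}

In this form, the statement that CFT gives all SLE martingales has two restrictions: the martingales are polynomial and $\kappa$ is generic. Kyt\"ol\"a \cite{kytola} observed that the irreducible module misses some polynomial martingales when $\kappa=3$, $6$ or $10$. This does not say whether they are recovered by taking limits. Even powers, for instance, miss many polynomials and are still dense on $[0,1]$.

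Recent results concern hulls $A$ that the curve can hit. Cai and Gao \cite{cg}, Cai \cite{cai} and, for all central charges $c\le1$, Xie \cite{xie} proved that the law of a random chordal hull is determined by its probabilities of avoiding all $A$, weighted by the Brownian loop measure. In dual form this is a completeness statement for partition function martingales. It uses the event that the curve avoids $A$, and it does not decide what the Virasoro module alone can see.

\vspace{.3cm}

This paper has two aims.

\vspace{.2cm}

The first is to remove both restrictions. Call $\kappa$ \emph{minimal} if
\[
\kappa=4p/q,\qquad p\ge3,\quad q\ge2,\quad \gcd(p,q)=1 .
\]
Thus $3$, $16/3$, $6$ and $10$ are minimal, while $2$, $8/3$, $4$ and $8$ are not. We prove that \emph{the irreducible module is dense among all martingales that are functions of $k_t$ if and only if $\kappa$ is not minimal}. For $\kappa\le4$ these are all the martingales of the Brownian filtration. The same criterion governs the partition function martingales of distant hulls.

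\vspace{.2cm}

The second is to find the closure at minimal values. There the module behaves like the solution space of an elliptic equation: convergence in mean forces locally uniform convergence on complex conformal maps. Up to the exit time of a half disc, the closure consists exactly of the martingales given by convergent power series with terms in the module.

\vspace{.3cm}

The positive half of the criterion is a short moment argument. Moments of Loewner coefficients have been used in a similar way in \cite{kk,bj}. The main work is the regularity estimate. In a generic module, about $N$ insertions of the stress tensor are needed to detect a state of level $N$. We show that in a minimal model $N^\beta$ insertions suffice, for some $\beta<1$, with a loss of only $e^{N^\beta}$. This is a quantitative relative of the spanning sets of Gaberdiel--Neitzke and Buhl \cite{gn,buhl}. We then produce the insertions from Brownian paths by Richardson extrapolation, organized as in Smolyak's method \cite{smolyak}. The resulting three-circles inequality is strong enough to be iterated. Smoothness theorems for martingale observables were known in finitely many variables, through hypoellipticity \cite{dubedat,kv}. They hold for all $\kappa$ and are of a different nature.

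\section{Chordal stochastic Loewner evolution}

We recall what is needed from \cite{lawler}. Let $\xi_t=\sqrt\kappa B_t$, with filtration $\cF_t$, and put $\xi_t^*=\sup_{s\le t}|\xi_s|$. Define
\[
\partial_tf_t(z)=\frac2{f_t(z)-\xi_t},\qquad f_0(z)=z,\qquad k_t=f_t-\xi_t .
\]
The map $k_t$ is univalent and has no zero outside the closed hull $K_t$ and its mirror image. One has
\begin{equation}\label{size}
K_t\subset[-\xi^*_t,\xi^*_t]\times[0,2\sqrt t],\qquad
|\re f_t(z)|\le\max(|\re z|,\xi_t^*)+2\sqrt t,
\end{equation}
and
\begin{equation}\label{nev}
f_t^{-1}(w)=w-\int\frac{\mu_t(dx)}{w-x},
\end{equation}
where $\mu_t$ is a positive measure of mass $2t$ carried by $|x|\le\xi_t^*+2\sqrt t$.

For a finite stopping time $\sigma$, the process $k_{\sigma+t}\circ k_\sigma^{-1}$ is a copy of $k_t$ independent of $\cF_\sigma$. Write $g^\lambda(z)=\lambda g(z/\lambda)$. For real $\lambda\ne0$, the processes $k_t^\lambda$ and $k_{\lambda^2t}$ have the same law.

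The hulls are generated by a continuous curve, which is simple for $\kappa\le4$ \cite{rs,lerw}. In that range $k_T$ determines the curve up to time $T$, hence generates $\cF_T$. We denote by $\tau_\rho$ the first time the curve reaches $|z|=\rho$, and set $\tau=\tau_1$. Comparing capacities gives $\tau\le1/2$.

\section{Martingales and Virasoro modules}

\subsection{Background}

Put\footnote{The factor $3\kappa-8$ is misprinted as $8\kappa-3$ in the preprint version of \cite{bb}.}
\[
c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad h=\frac{6-\kappa}{2\kappa},\qquad H=\frac\kappa2L_{-1}^2-2L_{-2}.
\]
Let $V$ be the Verma module with these parameters and $W=\bigoplus_nW_n$ its irreducible quotient, graded by the level. The highest weight state of either is $\ket\omega$. For a formal vector field $v=\sum v_jz^{j+1}$ we write $L(v)=\sum v_jL_j$.

Consider germs $g(z)=z+g_{-1}+g_{-2}z^{-1}+\cdots$ with complex coefficients, and give $g_{-n}$ the degree $n$. In \cite{bb} each germ is assigned a series $G_g$ in $L_{-1},L_{-2},\dots$. Its component of degree $n$ is a homogeneous polynomial of degree $n$ in the coefficients, so $g\mapsto g^\lambda$ multiplies it by $\lambda^n$. The series satisfy
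\begin{gather}
G_{g\circ f}=G_fG_g,\qquad G_{z-x}=e^{xL_{-1}},\qquad
\delta G_g=-G_gL(v)\ \text{ if }\ \delta g=v\circ g,\label{group}\\
G_g^{-1}L(v)G_g=L(g_*v)+\frac c{12}\oint v\,\mathrm Sg,\qquad g_*v=(vg')\circ g^{-1}.\label{conj}
\end{gather}
Here $\mathrm S$ is the Schwarzian derivative and $\oint$ extracts the coefficient of $1/z$. The same formulas hold for germs fixing $0$, with $G_{\lambda z}=\lambda^{-L_0}$.

The formula $u(g)=\bra uG_g\ket\omega$ identifies the graded dual of $V$ with the space of all polynomials in the coefficients \cite{bb}. We write $uX$ for the form $\bra uX$. Thus $(uG_k)(g)=u(g\circ k)$, and $uG_k$ has no larger degree than $u$.

It\^o's formula reads $dG_{k_t}=G_{k_t}(H\,dt+L_{-1}d\xi_t)$. So if $\bra uG_{k_t}\ket x$ vanishes identically, the same holds with $L_{-1}\ket x$ or $H\ket x$ in place of $\ket x$. Since $L_{-1}$ and $H$ generate all the $L_{-n}$, the form $u$ then kills all descendants of $\ket x$. Taking $\ket x=\ket\omega$ shows that the process $u(k_t)$ determines $u$. Taking $\ket x=H\ket\omega$ shows that
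\[
\cM=\{u:\ u(k_t)\text{ is a martingale}\}
\]
is the annihilator of the submodule generated by the singular vector $H\ket\omega$. Integrability is guaranteed by (\ref{size}).

Let $\cL\subset\cM$ be the graded dual of $W$. It is the irreducible module generated by the constant martingale. Both spaces are stable under $u\mapsto uL_n$ and $u\mapsto uG_k$.

We use two published facts.

\begin{itemize}
\item[(FF)] The maximal proper submodule of $V$ is generated by $H\ket\omega$ unless $\kappa$ is minimal. If $\kappa=4p/q$ is minimal, a second generator is needed, a singular vector of level $(p-2)(q-1)$ \cite{ff,ik}.
\item[(W)] Let $\kappa=4p/q$ be minimal and $2m=(p-1)(q-1)$. The universal Virasoro vertex algebra of central charge $c$ contains a vector $\chi$ of level $2m$, equal to $L_{-2}^m\ket0$ plus monomials with fewer than $m$ factors, whose field vanishes on $W$ \cite{wang}.
\end{itemize}

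Fact (W) applies because $h=h_{2,1}$ lies in the Kac table exactly for minimal $\kappa$. By (FF), $\cL=\cM$ if $\kappa$ is not minimal. If $\kappa$ is minimal, $\cM/\cL$ is dual to a highest weight module of weight $h+(p-2)(q-1)>0$, so it has infinite dimension.

\subsection{Norms}

For a compact convex set $E\ni0$, let $\Sigma(E)$ be the set of germs that extend to univalent maps without zeros on $\C\setminus E$. Put
\[
\|u\|_E=\sup_{g\in\Sigma(E)}|u(g)| .
\]
This is finite and increases with $E$. For the disc $|z|\le\rho$ we write $\Sigma_\rho$ and $\|u\|_\rho$. Note that $k_{\tau_\rho}\in\Sigma_\rho$. Averaging over rotations shows that the homogeneous components of $u$ satisfy
\begin{equation}\label{hom}
\|u_n\|_\rho=\rho^n\|u_n\|_1\le\|u\|_\rho .
\end{equation}
Writing $g=(g\circ k^{-1})\circ k$ gives
\begin{equation}\label{move}
\|u\|_E\le\|uG_k\|_{E'}\quad\text{if $k^{-1}$ maps $\C\setminus E'$ univalently into $\C\setminus E$.}
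\end{equation}

We give $W_n$ the norm dual to $\|\cdot\|_1$. For a finite sequence $I=(i_1,\dots,i_\ell)$ of positive integers, put $\ell(I)=\ell$, $|I|=\sum i_j$ and $L_{\pm I}=L_{\pm i_1}\cdots L_{\pm i_\ell}$. Two bounds, valid for all $\kappa$, are proved in Appendix B:
\begin{gather}
\|uL_n\|_1\le C(N+n^2)\|u\|_1\quad\text{for $u$ homogeneous of degree $\le N$ and $0<|n|\le N$,}\label{bern}\\
\text{every $\ket x\in W_n$ of norm $\le1$ equals }\textstyle\sum_{|I|=n}c_IL_{-I}\ket\omega\text{ with }\sum|c_I|\le C^n.\label{mono}
\end{gather}
Constants $C$ may change from line to line. They never depend on $u$ or $N$.

\subsection{Statement of the results}

Fix $1\le\alpha<\infty$, and let $L^\alpha(k_T)$ be the space of functions of $k_T$ that lie in $L^\alpha$. By the Markov property, these are the terminal values of the $L^\alpha$ martingales on $[0,T]$ that are functions of $k_t$ at each time.

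\begin{theorem}\label{T1}
Let $\kappa>0$ and $T>0$.
\begin{itemize}
\item[(i)] The variables $u(k_T)$, $u\in\cM$, are dense in $L^\alpha(k_T)$.
\item[(ii)] The variables $u(k_T)$, $u\in\cL$, are dense in $L^\alpha(k_T)$ if and only if $\kappa$ is not minimal. If $\kappa$ is minimal, their closure contains no $u(k_T)$ with $u\in\cM\setminus\cL$, and it has infinite codimension.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $\kappa$ be minimal and $\rho<1$. There is a constant $C$ such that
\[
\|u\|_\rho\le C\;\E|u(k_\tau)|\qquad\text{for all }u\in\cL .
\]
\end{theorem}

The range of radii cannot go beyond $1$, because $|u(k_\tau)|\le\|u\|_1$. (The trivial case $\kappa=6$, where $\cL$ consists of the constants, is an exception.) On $\cM$ the inequality fails for every $\rho>0$, as the Taylor polynomials of $e^{\lambda\xi_t-\kappa\lambda^2t/2}$ show for large $\lambda$.

\begin{theorem}\label{T3}
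Let $\kappa$ be minimal and $F\in L^\alpha(\cF_\tau)$. Then $F$ is a limit in $L^\alpha$ of variables $u(k_\tau)$, $u\in\cL$, if and only if there are $u_n\in\cL$, homogeneous of degree $n$, such that $\limsup\|u_n\|_1^{1/n}\le1$ and, almost surely,
\[
\E[F\,|\,\cF_t]=\sum_{n\ge0}u_n(k_t)\qquad\text{for all }t<\tau .
\]
\end{theorem}

The application to partition functions is Theorem \ref{T4}, in the last section.

\section{Completeness of the polynomial martingales}

We prove Theorem \ref{T1}(i). By (FF), this also settles (ii) for non-minimal $\kappa$.

For any polynomial $u$,
\[
\E[u(k_T)\,|\,\cF_t]=\bra uG_{k_t}e^{(T-t)H}\ket\omega .
\]
The right side is a polynomial in the coefficients of $k_t$, because $2t$ is one of them. So every polynomial in $k_T$ is the terminal value of an element of $\cM$.

Let $F$ be a function of $k_T$, in the dual of $L^\alpha$, that is orthogonal to all polynomials. Both $\xi_T$ and the moments of the measure $\mu_T$ in (\ref{nev}) are polynomials. Expanding the exponentials, we find that $F$ is orthogonal to
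\[
e^{is_0\xi_T}\prod_{j=1}^n\int e^{is_jx}\mu_T(dx),\qquad s_0,\dots,s_n\in\mathbb R .
\]
The expansion is dominated by $Ce^{C\xi_T^*}$, which has all moments. These variables are bounded, they form a family stable under products and conjugation, and they determine $k_T$. The monotone class theorem gives $F=0$.

\section{Few insertions suffice in a minimal model}

In this section and in Section \ref{sec:reg}, $\kappa$ is minimal. We assume $m\ge2$, since $m=1$ is the trivial case $\kappa=6$. Define
\[
\Theta(x)=e^{xL_{-1}}L_{-2}\,e^{-xL_{-1}}=\sum_{i\ge0}x^iL_{-2-i}=L\Big(\frac1{z-x}\Big),
\]
the creation part of the stress tensor at the boundary point $x$. Put
\[
B_\ell(u)=\sup\big|\bra u\Theta(x_1)\cdots\Theta(x_j)e^{yL_{-1}}\ket\omega\big|,
\]
the supremum being over $j\le\ell$, $-2\le x_1\le\dots\le x_j\le2$ and $|y|\le2$.

\begin{proposition}\label{few}
There is $\beta\in(1/2,1)$ such that, for large $N$ and all $u\in\cL$ of degree at most $N$,
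\[
\|u\|_{[-2,2]}\le e^{N^\beta}B_{N^\beta}(u).
\]
\end{proposition}

\subsection{A relation for the powers of $L_0$}

Fix a small $\eta>0$ and set
\begin{gather*}
\eps=N^{-\eta},\qquad\Gamma=N^{1+\eta},\qquad\Lambda=N^{1-2\eta},\qquad M=\lceil N^{2\eta}\rceil,\qquad d=2mM,\\
w(I)=\Gamma^{\ell(I)}e^{-2\eps|I|}.
\end{gather*}
The null field enters only through the following identity on $W$. For $\eta$ small enough and $N$ large,
\begin{equation}\label{rel}
L_0^d=\sum_{j<d,\ |I|=|J|}c_{I,j,J}\,L_{-I}L_0^jL_J,\qquad
\sum|c_{I,j,J}|\,\Lambda^jw(I)w(J)\le\frac12\Lambda^d .
\end{equation}
Its proof is given in Appendix A. The point is that $\Lambda$ is smaller than $\eps N$ by a power of $N$, while $\Gamma$ exceeds the norms of the generators. Indeed, by (\ref{bern}), as a map between levels at most $N$,
\begin{equation}\label{gen}
\|L_n\|\le N^{-\eta/2}\,\Gamma e^{\eps|n|}\qquad(n\ne0).
\end{equation}

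\subsection{Reduction to short words}

Let $u\in\cL$ have degree at most $N$. Let $\phi(z)=z+1/z$, let $\psi=\phi-2\in\Sigma_1$, and write $\ket\psi=G_\psi\ket\omega$. We show in four steps that
\begin{equation}\label{short}
\|u\|_1\le e^{C\eps N\log N}\max_{\ell(I)\le2\eps N}\big|\bra uL_{-I}\ket\psi\big| .
\end{equation}

\emph{Step 1: from arbitrary states to $\ket\omega$.} Put
\[
Q=\max_I\Gamma^{-\ell(I)}\big|\bra uL_{-I}\ket\omega\big|,\qquad
Q^*=\sup\Gamma^{-\ell(I)}e^{-5\eps n}\big|\bra uL_{-I}\ket x\big| .
\]
The supremum is over all $I$, all $n\le N$ and all $\ket x\in W_n$ of norm at most $1$. It is finite.

Suppose $n\ge\Lambda+1$. As $h>-1/2$, the eigenvalue $n+h$ is at least $\Lambda$, and it dominates in modulus the eigenvalues of $L_0$ at lower levels. Apply (\ref{rel}) to $\ket x$ and divide by $(n+h)^d$. This gives
\[
\ket x=\sum_{|I'|=|J|}c'_{I',J}L_{-I'}L_J\ket x,\qquad\sum|c'_{I',J}|\,w(I')w(J)\le\frac12 .
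\]
The vector $L_J\ket x$ has level $n-|J|$ and norm at most $\Gamma^{\ell(J)}e^{\eps|J|}$. So the quantity in the supremum is at most
\[
\sum|c'_{I',J}|\,\Gamma^{\ell(I')+\ell(J)}e^{-4\eps|J|}\,Q^*\le Q^*/2 .
\]
Only the levels $n<\Lambda+1$ therefore matter, and (\ref{mono}) gives $Q^*\le(C\Gamma)^{\Lambda+1}Q$. Since $\Lambda\log N=o(\eps N)$,
\[
\|u\|_1\le(N+1)e^{5\eps N}Q^*\le e^{6\eps N}Q .
\]

\emph{Step 2: from $\ket\omega$ to $\ket\psi$.} For real $\theta$, let $\Psi(\theta)$ be the largest modulus of the functions
\[
\frac{\bra uL_{-I}L_0^j\,e^{i\theta L_0}L_J\ket\psi}{\Lambda^jw(I)w(J)},\qquad j<d,\quad|J|\le|I| .
\]
They vanish for $|I|>N$, and they involve only the levels at most $N$ of $\ket\psi$. Differentiation in $\theta$ raises $j$ by one. When $j$ reaches $d$ we use (\ref{rel}), together with $L_{J'}e^{i\theta L_0}=e^{i\theta|J'|}e^{i\theta L_0}L_{J'}$. In all cases the derivative is at most $\Lambda\Psi(\theta)$ in modulus. By Gronwall's lemma, $\Psi(\theta)\le e^{2\pi\Lambda}\Psi(0)$ on $[0,2\pi]$.

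The mean of $e^{i\theta(L_0-h)}\ket\psi$ over this interval is $\ket\omega$. Hence $Q\le e^{2\pi\Lambda}\Psi(0)$, and
\begin{equation}\label{words}
\|u\|_1\le e^{11\eps N}\max_{j<d,\ |J|\le|I|\le N}\Gamma^{-\ell(I)-\ell(J)}\big|\bra uL_{-I}L_0^jL_J\ket\psi\big| .
\end{equation}

\emph{Step 3: long words are negligible.} Each component of $\ket\psi$ has norm at most $1$. By (\ref{gen}), a term of the maximum with $\ell(I)+\ell(J)>\eps N$ is at most
\[
(N+1)(2N)^d\,N^{-\eta\eps N/2}\,e^{2\eps N}\|u\|_1\le\tfrac12e^{-11\eps N}\|u\|_1 .
\]
Such terms can be dropped from (\ref{words}). The remaining words have at most $2\eps N$ factors.

\emph{Step 4: removing the nonnegative modes.} For $n\ge1$,
\[
(z^{n+1}-z^{1-n})\psi'(z)=(z^n-z^{-n})(z-z^{-1}).
\]
This Laurent polynomial is invariant under $z\mapsto1/z$ and vanishes at $z=1$. So it is a polynomial in $\psi$ without constant term. Also $\psi/\psi'=z+2\sum_{j\ge1}(-1)^jz^{1-j}$. Formula (\ref{conj}) now gives
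\begin{equation}\label{glue}
L_n\ket\psi=(L_{-n}+\vartheta_n)\ket\psi,\qquad
L_0\ket\psi=\Big(h-2\sum_{j\ge1}(-1)^jL_{-j}\Big)\ket\psi ,
\end{equation}
where $\vartheta_n=\vartheta_n(\psi)$ is the scalar defined in Appendix B, and $|\vartheta_n|\le Cn^2$.

In a word, commute the rightmost nonnegative mode to the right end and apply (\ref{glue}). In every resulting word, the number of factors plus the number of nonnegative modes has decreased. Neither of these two numbers increases, and the sum of the positive indices stays at most $N$. A word containing $L_{-n}$ with $n>2N$ then pairs to zero with $u$ and can be discarded. So the coefficients of one such move have total modulus at most $CN^4$. After at most $4\eps N$ moves only negative modes remain. This proves (\ref{short}).

\subsection{Passage to the real axis}

Apply (\ref{short}) to $uG_\phi^{-1}$. Its norm $\|\cdot\|_1$ equals $\|u\|_{[-2,2]}$, and $\ket\psi=G_\phi e^{2L_{-1}}\ket\omega$. With $\zeta=\phi(z)$ and $x=2\cos\theta$, one has
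\[
z^{-j}=\frac1\pi\int_{-2}^2\frac{\sin j\theta}{\zeta-x}\,dx\qquad(j\ge1).
\]
Since $\phi_*z^{1-n}=z^{1-n}-z^{-1-n}$, formula (\ref{conj}) yields
\[
G_\phi^{-1}L_{-n}G_\phi=\delta_{n,1}L_{-1}+\int_{-2}^2\Theta(x)\varrho_n(x)\,dx,\qquad|\varrho_n|\le2/\pi .
\]

Let $B'_\ell$ be defined like $B_\ell(u)$, without the ordering of the $x_i$. The function in its definition is a polynomial of degree at most $N$ in each variable. By Markov's inequality, each derivative costs a factor at most $N^2$. Inserting $L_{-1}$ in front of $\Theta(x_i)$ amounts to applying $\partial_{x_i}+\dots+\partial_{x_j}+\partial_y$, and inserting it at the end amounts to $\partial_y$. So the maximum in (\ref{short}) is at most $N^{C\eps N}B'_{2\eps N}$.

Finally,
\[
[\Theta(x),\Theta(x')]=\sum_{i,j\ge0}(j-i)x^ix'^jL_{-4-i-j}=(x'-x)\,\Theta[x,x,x',x'] .
\]
The divided difference on the right is an average of $\Theta'''/6$ between $x$ and $x'$. Sorting the $x_i$ therefore gives $B'_j\le B_j(u)+j^2N^6B'_{j-1}$, whence $B'_\ell\le N^{C\ell}B_\ell(u)$ for $\ell\le N$. Proposition \ref{few} follows, for any $\beta\in(1-\eta,1)$.

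\section{Insertions from Brownian paths}

In this section $\kappa$ is arbitrary. Let $\sigma_{T,R}$ be the minimum of $T$ and of the first time at which $|\xi|=R$. Put
\[
\cN_{T,R}(u)=\E|u(k_{\sigma_{T,R}})| .
\]
For $u\in\cM$, optional stopping gives $\E[\,|u(k_\sigma)|\,;\Omega]\le\cN_{T,R}(u)$ whenever $\Omega\in\cF_\sigma$ and $\sigma\le\sigma_{T,R}$ on $\Omega$. Let $U_\ell$ be the closed $\ell^{-1/3}$-neighbourhood of $[-2,2]$ in $\C$.

\begin{proposition}\label{paths}
Fix $T>0$ and $R>2$. For all large integers $\ell$, all $b\ge0$ and all $u\in\cM$,
\[
B_\ell(u)\le\ell^{C\ell}\big(e^{Cb}\cN_{T,R}(u)+e^{-b}\|u\|_{U_\ell}\big),\qquad
B_\ell(u)\le\ell^{C\ell}\|u\|_{U_\ell}.
\]
\end{proposition}

\subsection{One factor}

Let $\sigma$ be the first time at which $\xi=1$. Condition on the event that $\sigma\le1$ and $\xi\ge-1$ on $[0,\sigma]$, which has some probability $\pi_0>0$. For real $x\neq0$, we call the conditioned map $k_\sigma^x$ a \emph{step of size $x$}. A composition of $n$ independent steps is an SLE map at a stopping time, conditioned on an event of probability $\pi_0^n$. The \emph{cost} of a finite linear combination of laws of such compositions is the sum of the moduli of its coefficients, each multiplied by the relevant $\pi_0^{-n}$.

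The mean of $G$ over a step of size $x$ is
\[
O(x)=1+xL_{-1}+x^2\big(\tfrac12L_{-1}^2-2\bar tL_{-2}\big)+\cdots,\qquad\bar t>0,
\]
and its component of degree $n$ is proportional to $x^n$.

We claim that, for $X=e^{L_{-1}}$ or $X=L_{-2}$ and for every $n\ge0$, there is a combination $\nu_n$ of cost at most $C^{n+1}$ such that $\int G_g\,\nu_n(dg)$ agrees with $X$ up to degree $n$. The paths involved last for a time at most $2$ and satisfy $|\xi|\le2$. They end at $\xi=1$ in the first case and at $\xi=0$ in the second.

For the first case, note that
\[
O(1/j)^j=\exp\Big(L_{-1}+\sum_{i\ge2}j^{1-i}Y_i\Big),
\]
with $Y_i$ of degree $i$ and independent of $j$. Up to degree $n$, this is a polynomial in $1/j$ of degree at most $n$. Extrapolate it from $j=1,\dots,n+1$ to $1/j=0$. The Lagrange weights have moduli $j^n/\big((j-1)!\,(n+1-j)!\big)$, with sum at most $(2e)^{n+1}$.

For the second case, $O(x)O(-x)=1-4\bar tx^2L_{-2}+\cdots$ is, up to degree $n$, a polynomial in $x$ of degree at most $n$. Extract its coefficient of $x^2$ by interpolation at the points $x=j/(n+1)$, $1\le j\le n+1$. On the unit circle, the Lagrange basis polynomials have total modulus at most $(4e)^{n+1}$. This proves the claim.

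Put $\Delta_n=\nu_n-\nu_{n-1}$, with $\nu_{-1}=0$. The series $\int G_g\,\Delta_n(dg)$ starts in degree at least $n$, and the sum of these series over $n$ is $X$. By scaling we get the same decompositions for $e^{sL_{-1}}$ and $\delta^2L_{-2}$.

\subsection{Products of factors}

Let $\delta=1/\ell$. The operator in the definition of $B_\ell$ is
\[
e^{x_1L_{-1}}L_{-2}\,e^{(x_2-x_1)L_{-1}}\cdots L_{-2}\,e^{(y-x_j)L_{-1}} .
\]
Because the $x_i$ are ordered, the translations have total length at most $10$. So this operator equals $\delta^{-2j}X_1\cdots X_P$ with $P\le13\ell$, where each $X_i$ is either $e^{s_iL_{-1}}$ with $0<|s_i|\le\delta$, or $\delta^2L_{-2}$. In the second case we put $s_i=0$. All partial sums of the $s_i$ lie in $[-2,2]$.

Decompose each factor as above. For $\mathbf n=(n_1,\dots,n_P)$ and $|\mathbf n|=\sum n_i$, this gives
\[
\bra uX_1\cdots X_P\ket\omega=\sum_{\mathbf n}I_{\mathbf n},\qquad
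I_{\mathbf n}=\int u(g_P\circ\dots\circ g_1)\prod_i\Delta^{(i)}_{n_i}(dg_i).
\]
The concatenated paths last at most $2P\delta^2<T$ and satisfy $|\xi|\le2+2\delta<R$. Hence
\begin{equation}\label{I1}
|I_{\mathbf n}|\le C_0^{P+|\mathbf n|}\cN_{T,R}(u)
\end{equation}
for a constant $C_0$. The product measure also has total variation at most $C_0^{P+|\mathbf n|}$.

For a second bound, write $g_i=e_i-s_i$, so that $e_i(z)=z+O(1/z)$. Replace each $e_i$ by $e_i^\lambda$, where $\lambda\in\C$ and $|\lambda|\le D:=8C_0$. Since $G_{e_i}=G_{g_i}e^{-s_iL_{-1}}$, the integral of $G_{e_i}$ against $\Delta_{n_i}^{(i)}$ starts in degree at least $n_i$. So $I_{\mathbf n}$ becomes a polynomial in $\lambda$ that vanishes to order $|\mathbf n|$ at $0$.

By (\ref{size}) and the area theorem, $e_i^\lambda$ is univalent on $|z|>5D\delta$ and satisfies $|e_i^\lambda(z)-z|\le C\delta^2/|z|$ there. Let $z\notin U_\ell$. By induction on $i$, its image under the first $i$ maps differs from $z-(s_1+\dots+s_i)$ by at most $CP\delta^2\ell^{1/3}=o(\ell^{-1/3})$. In particular the image has modulus larger than $\ell^{-1/3}/2$. The full composition thus belongs to $\Sigma(U_\ell)$, and the Schwarz lemma gives
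\begin{equation}\label{I2}
|I_{\mathbf n}|\le C_0^P\,8^{-|\mathbf n|}\|u\|_{U_\ell}.
\end{equation}
Use (\ref{I1}) for $|\mathbf n|\le b$ and (\ref{I2}) otherwise, and note that $\sum_{\mathbf n}2^{-|\mathbf n|}=2^P$. This proves the first inequality of Proposition \ref{paths}. Using (\ref{I2}) for all $\mathbf n$ proves the second.

\section{Regularity at the minimal values}\label{sec:reg}

\subsection{Three ellipses}

Let $E_s$ be the filled ellipse $\phi(\{1\le|z|\le e^s\})$. It contains the $s^2$-neighbourhood of $E_0=[-2,2]$. Fix $a\ge12$ with $(1+a)\beta<a$. For small $s$ put
\[
N=\lceil s^{-1-a}\rceil,\qquad\ell=\lfloor N^\beta\rfloor,\qquad b=sN .
\]
Then $U_\ell\subset E_s$ and $N^\beta\log N=o(b)$.

Let $u\in\cL$. Write $u=\sum u^{(n)}$, where $u^{(n)}=(uG_\phi^{-1})_nG_\phi$ belongs to $\cL$ and has degree at most $n$. By (\ref{hom}), for all $s'\geq0$,
\[
\|u^{(n)}\|_{E_{s'}}=e^{s'n}\|u^{(n)}\|_{E_0}\le\|u\|_{E_{s'}} .
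\]
Split $u=u^\flat+u^\sharp$ according to whether $n\le N$ or $n>N$. Then
\[
\|u^\sharp\|_{E_s}\le s^{-1}e^{-4b}\|u\|_{E_{5s}},
\]
and Proposition \ref{few} gives
\[
\|u^\flat\|_{E_s}\le(N+1)e^b\|u^\flat\|_{E_0}\le e^{b+o(b)}\big(B_\ell(u)+B_\ell(u^\sharp)\big).
\]
Apply the first bound of Proposition \ref{paths} to $u$, with $4b$ in place of $b$, and the second bound to $u^\sharp$. For small $s$ we obtain
\[
\|u\|_{E_s}\le e^{Cs^{-a}}\cN_{T,R}(u)+e^{-2s^{-a}}\|u\|_{E_{5s}} .
\]

Let $\Pi(r,y)$ be the rectangle $|\re z|\le r$, $|\im z|\le y$. Rescale the last inequality by $r/2$ and take $s=y/\max(1,6r)$. For $0<r<R$ and small $y$, it gives
\begin{equation}\label{three}
\|u\|_{\Pi(r,y^3)}\le e^{Cy^{-a}}\cN_{T,R}(u)+e^{-y^{-a}}\|u\|_{\Pi(r+y,y)}\qquad(u\in\cL).
\end{equation}
This is uniform for $r$ in a compact subset of $(0,R)$ and $T$ bounded below.

\subsection{Flattening a rectangle}

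To iterate (\ref{three}), we make the larger rectangle thin again. We claim that for small $y$, with the same uniformity, and for each $u\in\cM$, there is a Loewner map $k$ of duration at most $y^{1/3}$, with $|\xi|<R$ and final value $\xi=0$, such that
\begin{equation}\label{flat}
\|u\|_{\Pi(r+y,y)}\le\|uG_k\|_{\Pi(r+y^{1/6},y^4)},\qquad
\cN_{T-y^{1/3},R}(uG_k)\le e^{y^{-2}}\cN_{T,R}(u).
\end{equation}

Put $r'=r+y^{1/5}$. Let $\zeta$ move at speed $y^{-1/2}$ from $0$ to $-r'$, then to $r'$, then to $-2y$. This takes a time $t_1\le5Ry^{1/2}$. By the Cameron--Martin formula and the small ball estimate for Brownian motion, the event that $|\xi-\zeta|\le y$ on $[0,t_1]$ has probability at least $\exp(-C-Ct_1y^{-2})\ge e^{-y^{-2}}$.

On this event $\xi$ has a zero during the third leg. Let $\sigma$ be the first such zero, or $t_1$ if there is none. Let $\Omega$ be the event that $|\xi-\zeta|\le y$ on $[0,\sigma]$ and $\xi_\sigma=0$. The Markov property and optional stopping give
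\[
\E\big[\cN_{T-y^{1/3},R}(uG_{k_\sigma})\,;\Omega\big]\le\cN_{T,R}(u).
\]
So some value $k$ of $k_\sigma$ on $\Omega$ satisfies the second inequality in (\ref{flat}).

For the first, we use (\ref{move}). By (\ref{nev}), $k^{-1}$ is univalent outside $\Pi(r+y^{1/6},y^4)$. It remains to show that every unswallowed $z\in\Pi(r+y,y)$ is mapped into that rectangle. The real part is controlled by (\ref{size}). For the imaginary part, let $\im z>0$, write $z_t=k_t(z)$, and suppose that $\im z_\sigma>y^4$. The Loewner equation gives
\begin{equation}\label{logs}
\int_0^\sigma\frac{2\,dt}{|z_t|^2}=\log\frac{\im z}{\im z_\sigma}\le3\log\frac1y .
\end{equation}
By the Cauchy--Schwarz inequality, $|f_t(z)-z|\le(6t_1\log(1/y))^{1/2}=o(y^{1/5})$. So $\re z_t$ exceeds $y^{1/5}/2$ at the start of the second leg and is negative at its end.

Let $t_*$ be its first zero on that leg. Until then $\re f_t(z)$ increases, so
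\[
0\le\re z_t\le\xi_{t_*}-\xi_t\le y^{-1/2}(t_*-t)+2y .
\]
It follows that $[t_*-y^{3/2},t_*]$ lies within the leg and that $|z_t|\le4y$ on this interval. The interval contributes at least $y^{-1/2}/8$ to (\ref{logs}), a contradiction. This proves (\ref{flat}).

\subsection{Iteration}

Fix $T>0$ and $0<r<R$. Let
\[
y_j=(j+j_0)^{-7},\qquad r_{j+1}=r_j+y_j^{1/6},\qquad T_{j+1}=T_j-y_j^{1/3},
\]
with $r_0=r$ and $T_0=T$. Take $j_0$ so large that $\sup r_j<R$, that $\inf T_j>0$, and that (\ref{three}) and (\ref{flat}) apply for all $j$. Starting from $u^{[0]}=u\in\cL$, use (\ref{flat}) to define $u^{[j+1]}=u^{[j]}G_k\in\cL$.

Put $X_j=\|u^{[j]}\|_{\Pi(r_j,y_j^3)}$. As $y_j^4\le y_{j+1}^3$,
\[
X_j\le\exp\Big(Cy_j^{-a}+\sum_{i<j}y_i^{-2}\Big)\cN_{T,R}(u)+e^{-y_j^{-a}}X_{j+1}.
\]
The sequence $X_j$ is bounded, because $u^{[j]}=uG_k$ for a Loewner map $k$ with duration at most $T$ and $|\xi|\le R$. Therefore
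\[
X_0\le\cN_{T,R}(u)\sum_{j\ge0}\exp\Big(Cy_j^{-a}-\sum_{i<j}(y_i^{-a}-y_i^{-2})\Big).
\]
The inner sum is of order $jy_j^{-a}$, so the series converges. We have shown that there are $y>0$ and $C$, depending only on $\kappa$, $T$, $r$ and $R$, such that
\begin{equation}\label{box}
\|u\|_{\Pi(r,y)}\le C\,\cN_{T,R}(u)\qquad(u\in\cL).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

The map $\phi^\rho(z)=z+\rho^2/z$ sends the unit circle to an ellipse around $[-2\rho,2\rho]$. Choose $2\rho<r<R$ and $T>0$ so that $\Pi(R,2\sqrt T)$ lies strictly inside this ellipse. Take $y$ as in (\ref{box}). Then choose $\rho'\in(\rho,1)$ so that $\phi^\rho$ maps the circle $|z|=\rho'$ into the interior of $\Pi(r,y)$.

Let $t_0=\rho^2/2$. We first check that, with positive probability, $k_{t_0}$ is defined on $|z|\ge\rho'$ and is as close as we wish to $\phi^\rho$ there. The maps $f_t(z)=z+2t/z$ solve
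\[
\partial_tf_t=\int\frac{2\,\mu_{\rm sc}(dx)}{f_t-\sqrt{2t}\,x},
\]
where $\mu_{\rm sc}$ is the semicircle law on $[-2,2]$. For $|z|\ge\rho'$ and $t\le t_0$, the denominators are bounded away from zero. Let $\varpi$ be a continuous function of period $1$, with $\varpi(0)=0$, whose values over a period have law $\mu_{\rm sc}$. By the averaging principle for ordinary differential equations, the flows driven by $\sqrt{2t}\,\varpi(nt/t_0)$ converge to $f_t$ as $n\to\infty$, uniformly in this region. These driving functions vanish at $0$ and at $t_0$, and $\xi$ is uniformly close to any one of them with positive probability.

So there is an event $\Omega\in\cF_{t_0}$ of positive probability on which $k=k_{t_0}$ has two properties. First, $k^{-1}$ maps the complement of $\Pi(r,y)$ into $|z|>\rho'$. By (\ref{move}) and (\ref{box}),
\[
\|u\|_\rho\le C\,\cN_{T,R}(uG_k).
\]
Second, $k(\{|z|\ge1\})$ misses $\Pi(R,2\sqrt T)$. By (\ref{size}), the hull then remains inside the unit disc until the process restarted at $t_0$ reaches its time $\sigma_{T,R}$. Optional stopping gives
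\[
\mathbb P(\Omega)\,\|u\|_\rho\le C\,\E\big[\cN_{T,R}(uG_{k_{t_0}})\,;\Omega\big]\le C\,\E|u(k_\tau)| .
\]
This proves Theorem \ref{T2}.

\subsection{The closure of the irreducible module}

\emph{Proof of Theorem \ref{T3}.} Suppose $u^{[j]}\in\cL$ and $u^{[j]}(k_\tau)\to F$. By Theorem \ref{T2}, the sequence is Cauchy for every norm $\|\cdot\|_\rho$ with $\rho<1$. By (\ref{hom}), its homogeneous components converge to elements $u_n\in\cL$ for which $\rho^n\|u_n\|_1$ is bounded. The limit on each $\Sigma_\rho$ is $\sum u_n$. For $t<\tau$ the map $k_t$ lies in some $\Sigma_\rho$, and taking conditional expectations gives the required formula.

Conversely, assume the formula. The scaling $\mathsf T_\rho:(\xi_t)\mapsto(\rho\,\xi_{t/\rho^2})$ preserves Wiener measure, and $k_{\tau_\rho}\circ\mathsf T_\rho=k_\tau^\rho$. For $\rho<1$ we get
\[
\E[F\,|\,\cF_{\tau_\rho}]\circ\mathsf T_\rho=\sum_n\rho^nu_n(k_\tau).
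\]
The series converges uniformly, so this variable lies in the closure of $\cL$. As $\rho\uparrow1$ we have $\tau_\rho\uparrow\tau$, so $\E[F|\cF_{\tau_\rho}]\to F$ in $L^\alpha$ by continuity of Brownian martingales. Also $F\circ\mathsf T_\rho\to F$ in $L^\alpha$: this is clear for bounded continuous functionals, and composition with $\mathsf T_\rho$ is an isometry. Hence $F$ lies in the closure. \hfill$\square$

\vspace{.3cm}

\emph{End of the proof of Theorem \ref{T1}.} Let $\kappa$ be minimal. Suppose that $\tilde u\in\cM$ and that $\tilde u(k_\tau)$ lies in the $L^1$ closure of $\cL$. By Theorem \ref{T3}, $\tilde u(k_t)=\sum u_n(k_t)$ for $t<\tau$, with $u_n\in\cL$. Since $k_{\lambda^2}$ has the law of $k_1^\lambda$, almost surely
\[
\sum_n\lambda^n(u_n-\tilde u_n)(k_1)=0
\]
for all sufficiently small rational $\lambda>0$. Each $u_n-\tilde u_n$ therefore vanishes at $k_1$, hence at every $k_t$ by scaling, hence identically. So $\tilde u\in\cL$.

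By scaling we may take $T=1/2\ge\tau$. Convergence at time $T$ then implies convergence at time $\tau$. Thus $\cM/\cL$, which has infinite dimension, embeds in the quotient of $L^\alpha(k_T)$ by the closure of $\cL$. \hfill$\square$

\vspace{.3cm}

By the Hahn--Banach theorem, at every minimal $\kappa$ there is a bounded nonzero function $F$ of $k_T$ such that $\E[F\,G_{k_T}\ket\omega]=0$ in $W$. At no other $\kappa$ does such a function exist.

\section{The partition function martingale}

Let $A$ be a bounded hull at positive distance from $0$. Let $f_A$ uniformize its complement in the upper half plane, with $f_A(0)=0$ and $f_A(z)=z+O(1)$ at infinity. Write $\bra\omega G_{f_A}^{-1}=\sum_ny_n(A)$, where $y_n(A)\in\cL$ is homogeneous of degree $n$. The partition function martingale is
\[
Z_t(A)=\bra\omega G_{f_A}^{-1}G_{k_t}\ket\omega=\sum_ny_n(A)(k_t).
\]
It is evaluated in \cite{bb} as
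\[
Z_t(A)=\Phi_t'(\xi_t)^h\exp\Big(-\frac c6\int_0^t\mathrm S\Phi_s(\xi_s)\,ds\Big),
\]
where $\Phi_t$ uniformizes the complement of $f_t(A)$ and $\Phi_t(z)=z+O(1)$. This is the martingale of \cite{lsw}.

\begin{theorem}\label{T4}
For every $\kappa>0$ there is $R_0$ such that, for all $R\ge R_0$, the closed span in $L^\alpha$ of the variables $Z_\tau(A)$ with $A\subset\{|z|\ge R\}$ equals the closure of $\{u(k_\tau):u\in\cL\}$. For $\kappa\le4$, this span is all of $L^\alpha(\cF_\tau)$ if and only if $\kappa$ is not minimal. For minimal $\kappa$ it is the space described in Theorem \ref{T3}.
\end{theorem}

\emph{Proof.} Write $f_A/f_A'=z+\sum_{j\ge1}a_jz^{j+1}$. As $f_A$ is univalent on $|z|<R$, the distortion theorem gives $|a_j|\le3(2/R)^j$. Formula (\ref{conj}) gives $G_{f_A}^{-1}L(f_A/f_A')=L_0G_{f_A}^{-1}$, that is,
\[
n\,y_n=-\sum_{j=1}^na_j\,y_{n-j}L_j .
\]
By (\ref{bern}) and induction, $\|y_n\|_1\le2^{-n}\|y_0\|_1$ once $R$ exceeds some $R_0$. So the series for $Z_\tau(A)$ converges uniformly, and $Z_\tau(A)$ lies in the closure of $\cL$.

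For the other inclusion, let $F$ be orthogonal to these $Z_\tau(A)$. Dilating $A$ by $s$ multiplies $y_n(A)$ by $s^{-n}$. Hence $F$ is orthogonal to $y_n(A)(k_\tau)$ for every $n$ and every hull $A$.

Let $\mathcal Y$ be the span of all the $y_n(A)$. It contains the constants. The maps $f_A$ form a semigroup, and $G^{-1}_{f_{A'}\circ f_A}=G_{f_{A'}}^{-1}G_{f_A}^{-1}$. Take for $A$ a vertical slit at $x\ne0$ with small capacity $2t$. Then, in each degree,
\[
G_{f_A}^{-1}=1-2t\sum_{j\ge0}x^{-j-2}L_j+o(t).
\]
Letting $t\to0$ and varying $x$, we see that $\mathcal Y$ is stable under $u\mapsto uL_j$ for all $j>0$. Since $\cL$ is irreducible, $\mathcal Y=\cL$. The two closed spans therefore agree.

If $\kappa\le4$ is not minimal, every $F\in L^\alpha(\cF_\tau)$ is a function of $k_{1/2}$. Approximate it by Theorem \ref{T1} and condition on $\cF_\tau$. If $\kappa$ is minimal, we saw above that the closure misses $\cM\setminus\cL$. \hfill$\square$

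\vspace{.3cm}

For example, there is a nonconstant bounded functional of the SLE$_3$ curve, stopped at time $\tau$, whose mean does not change when any distant hull is removed from the domain. For SLE$_2$, SLE$_{8/3}$ and SLE$_4$ there is none. We have not tried to optimize $R_0$.

\appendix

\section{Proof of identity (\ref{rel})}

On $\mathcal E=\prod_{i,j}\mathrm{Hom}(W_i,W_j)$ define
\[
\lambda_nX=L_nX\quad(n\le0),\qquad\lambda_nX=XL_n\quad(n>0).
\]
A given component of $\lambda_nX$ vanishes for all but finitely many $n$, so arbitrary sums $\sum a_n\lambda_n$ act on $\mathcal E$. The commutator $[\lambda_n,\lambda_{n'}]$ equals $\pm(n-n')\lambda_{n+n'}$ if $n$ and $n'$ are both positive or both nonpositive. Otherwise it vanishes.

Call $\sum a_n\lambda_n$ a \emph{letter of type $s$} if $|a_n|\le(1+|n|)^s$. The commutator of letters of types $s$ and $s'$ is a letter of type $s+s'+2$. A \emph{word} is a product of letters applied to the identity $\mathbf1\in\mathcal E$. Its type is the sum of the types of its letters. In this appendix the constants depend only on $\kappa$, and in particular not on $\eta$.

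\vspace{.3cm}

\emph{The null field.} For $|z|=1$ put $\theta(z)=\sum z^{-n}\lambda_n$. For a vector $\varphi$ of level $\Delta$ in the vertex algebra, put $\hat\varphi=z^\Delta Y(\varphi,z)\in\mathcal E$. The field of $L_{-2-s}\varphi$ is the normally ordered product of $\partial^sT/s!$ with $Y(\varphi,z)$, in which the modes $L_n$, $n\ge-1$, stand on the right. Move $L_{-1}$ and $L_0$ to the left, using $z[L_{-1},\hat\varphi]=(z\partial_z-\Delta)\hat\varphi$ and $[L_0,\hat\varphi]=z\partial_z\hat\varphi$. This gives
\[
\widehat{L_{-2-s}\varphi}=\sum_n\binom{-n-2}sz^{-n}\lambda_n\hat\varphi
-\binom{-1}s(z\partial_z-\Delta)\hat\varphi-\binom{-2}sz\partial_z\hat\varphi .
\]
By induction, a monomial with $j$ factors gives a combination of words of length at most $j$ in the letters $\sum n^sz^{-n}\lambda_n$. For $L_{-2}^m\ket0$, the only word of length $m$ is $\theta(z)^m\mathbf1$. Fact (W) therefore says that
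\begin{equation}\label{null}
\theta(z)^m\mathbf1=\text{a combination of words of length less than }m,
\end{equation}
where the types and the total modulus of the coefficients are bounded by $C$.

\vspace{.3cm}

\emph{The pigeonhole principle.} Call \emph{good} the $M$ letters $\theta(z)$ with $z^M=1$. Their average is
\[
\Xi=\sum_{n\in M\mathbb Z}\lambda_n .
\]
So $\Xi^d\mathbf1$ is an average of words made of $d=2mM$ good letters.

If a word of length at most $d$ has more than $(m-1)M$ good letters, one of them occurs $m$ times. Bring these $m$ copies to the right end, by at most $md$ transpositions, and apply (\ref{null}). Each resulting word, including those produced by commutators, is shorter. It has lost at most $m$ good letters, and its type has grown by at most $C$. The coefficients have total modulus at most $Cd$.

This can be done $M$ times, since more than $mM$ good letters are present before each round. Hence $\Xi^d\mathbf1$ is a combination of words of length at most $d-M$ and type at most $Cd$, with coefficients of total modulus at most $(Cd)^M$.

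\vspace{.3cm}

\emph{Sizes.} Define the size of an expansion $\sum c_{I,j,J}L_{-I}L_0^jL_J$ to be $\sum|c_{I,j,J}|\Lambda^jw(I)w(J)$. A product of single $\lambda_n$'s containing $j$ factors $\lambda_0$, applied to $\mathbf1$, equals
\[
L_{-I}(L_0+e_1)\cdots(L_0+e_j)L_J,\qquad0\le e_i\le|I| .
\]
For $j\le d\le\eps\Lambda$ we have $(\Lambda+|I|)^j\le\Lambda^je^{\eps|I|}$. So a word of length at most $d$ has an expansion whose size is at most the product, over its letters, of
\[
\Lambda|a_0|+\Gamma\sum_{n\ne0}|a_n|e^{-\eps|n|}.
\]
For a letter of type $s$, this is at most $\Gamma\big(C(s+1)/\eps\big)^{s+1}$.

Now write
\[
L_0^d=\Xi^d\mathbf1-(\Xi^d-\lambda_0^d)\mathbf1 .
\]
For the first term we use the reduced form found above. It has size at most
\[
(Cd/\eps)^{Cd}\,\Gamma^{d-M}\le N^{d\,[(1+\eta)(1-1/(2m))+C\eta]},
\]
which is below $\Lambda^d/4$ if $\eta$ is small and $N$ is large. The second term has size at most
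\[
\Big(\Lambda+\Gamma\sum_{n\ne0}e^{-\eps M|n|}\Big)^d-\Lambda^d\le\Lambda^d/4,
\]
because $\eps M\ge N^\eta$. In both terms only powers $L_0^j$ with $j<d$ occur. Since $L_0^d$ preserves the level, we may keep only the terms with $|I|=|J|$. This proves (\ref{rel}).

\section{Proof of the bounds (\ref{bern}) and (\ref{mono})}

We use the standard distortion theorems for univalent functions \cite{pomm}.

Let $g\in\Sigma_1$ and $v=g_*z^{n+1}$. Split $v=v_++v_-$, where $v_+$ is a polynomial vanishing at $0$ and $v_-$ is bounded at infinity. By (\ref{conj}),
\begin{gather*}
(uL_n)(g)=\vartheta_n(g)\,u(g)+\bra uG_gL(v_-)\ket\omega,\\
\vartheta_n(g)=\oint z^{n+1}\Big(\frac c{12}\mathrm Sg+h\,\frac{g'^2}{g^2}\Big).
\end{gather*}
On the circle $|z|=1+1/|n|$, the theorems of Koebe and Kraus give $|g'/g|\le4|n|$ and $|\mathrm Sg|\le6n^2$. Hence $|\vartheta_n(g)|\le Cn^2$.

For the other term, take a smooth radial cutoff that equals $0$ for $|z|\le1+1/N$, equals $1$ for $|z|\ge1+2/N$, and has gradient at most $CN$. Transport it by $g$, multiply it by $v$, and extend the product by zero to a smooth function $\tilde v$ on $\C$. Then $\tilde v(0)=0$. The function $\mu=\bar\partial\tilde v$ has compact support and satisfies $|\mu|\le CN$, because $|n|\le N$.

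For $|s|<1/\|\mu\|_\infty$, let $F_s(\zeta)=\zeta+O(1/\zeta)$ be the quasiconformal homeomorphism with Beltrami coefficient $s\mu$. It depends holomorphically on $s$, and its derivative $\dot F$ at $s=0$ solves $\bar\partial\dot F=\mu$ \cite{ab}. The function $\dot F-\dot F(0)-\tilde v$ is entire, vanishes at $0$, and equals $-v_++O(1)$ at infinity. So it is $-v_+$.

The maps $g_s=F_s\circ g-F_s(0)$ therefore belong to $\Sigma_{1+2/N}$ and satisfy $\partial_sg_s=v_-\circ g$ at $s=0$. By (\ref{group}), (\ref{hom}) and Cauchy's estimate,
\[
\big|\bra uG_gL(v_-)\ket\omega\big|=\big|\partial_su(g_s)|_{s=0}\big|\le CN(1+2/N)^N\|u\|_1 .
\]
This proves (\ref{bern}).

\vspace{.3cm}

For (\ref{mono}), let $g\in\Sigma_1$ and write $g/g'=z+\sum_{j\ge1}a_jz^{1-j}$. The distortion theorems on $|z|=2$ give $|a_j|\le C^j$. By (\ref{conj}), $L(g/g')G_g=G_gL_0$. So the components $\ket{x_n}$ of $G_g\ket\omega$ satisfy
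\[
n\ket{x_n}=-\sum_{j=1}^na_jL_{-j}\ket{x_{n-j}} .
\]
Induction gives (\ref{mono}) for these vectors. By the definition of the dual norm, their closed absolutely convex hull is the unit ball of $W_n$. This completes the proof.

\end{document}
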